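# Vanishing heating rate at every driving frequency in a trapped one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

## Abstract

**A harmonically trapped Bose gas is known to escape Floquet heating when its contact interaction is modulated with one special waveform at twice the trap frequency. At other frequencies, mean-field simulations have shown linear growth of the energy. Here we prove that in one dimension the asymptotic heating rate is zero for every frequency, amplitude and smooth waveform. In the full quantum theory of $N$ atoms, the work done up to a long time $t$ is at most $Ct^{2/3}$, where $C$ depends on $N$ and on the drive but not on the initial state. Two atoms already attain this exponent. In Gross-Pitaevskii theory we prove that the energy is $O(t^{6/7})$, so the simulated linear growth must be transient. The proofs map each half trap period onto a scattering experiment in free space, where integrability restricts how the drive can redistribute the atoms' momenta.**

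## 1 Introduction

From one period to the next, a periodically driven quantum system evolves as if it had a static Hamiltonian, which can have properties that no undriven sample offers [1]. The drive also does work on the sample, however, and a steady intake of energy limits how long the engineered dynamics can be observed. For lattice systems with bounded local energies this intake is exponentially slow at high frequency [2]. Such estimates cover neither continuum gases nor frequencies comparable to those of the system itself.

For trapped gases, exact results have come from scaling transformations. These determine the heating and non-heating phases of scale-invariant systems in modulated traps [3,4]. Wamba, Pelster and Anglin [5] applied their space-time mapping [6] to a one-dimensional gas with finite contact interaction, which is not scale invariant. They considered interaction strengths of the form $g_0(1-\epsilon\cos\nu\omega t)^{-1/2}$ in a static trap of frequency $\omega$. At $\nu=2$ this experiment is the image of an undriven one, so its energy stays bounded. For $\nu\ne2$ their Gross-Pitaevskii simulations showed linear energy growth, and they identified the long-time slope as the heating rate $\Gamma$. Resonant energy gain had earlier been found numerically for few atoms [7].

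Rigorous bounds are available for driven oscillators with smooth perturbations. The energy grows more slowly than any power at Diophantine frequencies [8], and an abstract criterion gives $t^{2/3}$ for perturbations that decay as the inverse square root of the energy [9]. A contact interaction is singular, however. For three or more atoms it also fails to decay at high energy, since two atoms can stay together while a third moves fast.

In this paper we show that $\Gamma=0$ for every smooth periodic modulation of the interaction, in both many-body and mean-field theory. Besides the mapping, we use Polychronakos's exchange operators [10] (see [11] for related operators in non-equilibrium dynamics), a known Lax operator [12], and a construction due to Graf [13]. Controlling a dispersive equation through almost conserved quantities is also an established strategy; see for example [14].

Section 2 states the bounds and maps the problem into free space. Section 3 derives our central estimate for half a trap period. Section 4 uses it to prove the many-body bound and shows that the exponent is optimal. Section 5 treats mean-field theory, and Section 6 concludes.

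## 2 Driving and mapping

In this section we state our results and reduce them to statements about the width of the cloud.

### 2.1 Bounds on heating

In trap units, $N\ge2$ bosons have the Hamiltonian
$$H(t)=\tfrac12\left(|p|^2+|x|^2\right)+g(t)V,\qquad V=\sum_{j<l}\delta(x_j-x_l).\tag{1}$$
We assume only that $g$ is real and twice continuously differentiable, with $|g|,|\dot g|,|\ddot g|\le g_*$. It need not be periodic, weak or repulsive, and all the interaction modulations of [5] are included. States are normalized and have finite $\langle|p|^2+|x|^2\rangle$. The evolution on this form domain is well defined [15], and $E(t)=\langle H(t)\rangle$ obeys $\dot E=\dot g\langle V\rangle$. Constants $C$ depend only on $N$ and $g_*$, except in Section 4.3, where the drive is fixed.

The corresponding Gross-Pitaevskii equation, with $\|\psi\|=1$, and its energy are
$$i\partial_t\psi=\tfrac12(p^2+x^2)\psi+g(t)|\psi|^2\psi,\qquad E_{\rm GP}=\tfrac12\int\left(|\partial_x\psi|^2+x^2|\psi|^2+g|\psi|^4\right)dx.\tag{2}$$

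**Many-body bound.** For every initial state and all $t\ge0$,
$$|E(t)-E(0)|\le C(1+t)^{2/3}.\tag{3}$$

**Optimality.** For $N=2$ there are a smooth drive $g\geq0$ with bounded derivatives and an initial state such that $E(t)\ge t^{2/3}/C$ for all large $t$. There is also a smooth $\pi$-periodic drive for which, given any large $n$, some initial state gains at least $n^{2/3}/C$ in $n$ periods.

**Mean-field bound.** Every finite-energy solution of (2) obeys
$$-C\le E_{\rm GP}(t)\le C\left(1+|E_{\rm GP}(0)|+t^{6/7}\right).\tag{4}$$

In [5], $\Gamma$ is the limit of a least-squares slope fitted to evenly spaced energies in $[0,\tau]$. Such a slope is at most a constant times $\max_{t\le\tau}|E(t)-E(0)|/\tau$. It is therefore $O(\tau^{-1/3})$ in many-body theory and $O(\tau^{-1/7})$ in mean-field theory, and $\Gamma=0$ in both.

### 2.2 Mapping half a trap period into free space

Fix $t_0$. For $|t|<\pi/2$, the mapping of [6] with scale factor $1/\cos t$ reads
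$$\psi(x,t_0+t)=(\cos t)^{-N/2}e^{-i|x|^2\tan t/2}\,u(x/\cos t,s),\qquad s=\tan t.$$
It removes the trap and leaves, for all real $s$,
$$i\partial_su=(K+c(s)V)u,\qquad K=\tfrac12|p|^2,\qquad c(s)=\frac{g(t_0+\arctan s)}{\sqrt{1+s^2}}.\tag{5}$$
The functions $c,c',c''$ are bounded and decay as $|s|^{-1},|s|^{-2},|s|^{-3}$, uniformly in $t_0$.

The momentum $p$ of $u$ corresponds to $p\cos t+x\sin t$ in the trap. For continuous $F$ of at most quadratic growth we therefore have
$$\Delta[F]:=\langle F(p)\rangle_{s=\infty}-\langle F(p)\rangle_{s=-\infty}=\langle F(x)\rangle_{t_0+\pi/2}-\langle F(-x)\rangle_{t_0-\pi/2}.\tag{6}$$

### 2.3 Time spent in contact

For a pair $\alpha=(j,l)$ put $r=x_j-x_l$ and $q=(p_j-p_l)/2$. Let $\kappa$ denote the remaining momenta, including $p_j+p_l$, so that $K$ is $q^2$ plus a function of $\kappa$. Let $\gamma_\alpha^b$ restrict a wave function to $r=b$. Then $\delta(r)=\gamma_\alpha^{0*}\gamma_\alpha^0$, and translating $u$ only changes the value of $b$ in $\|\gamma_\alpha^bu\|$.

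Fix a smooth even cutoff $\chi$, equal to 1 for $|q|\le1/4$ and to 0 for $|q|\ge1/2$, and write $\chi^\perp=1-\chi$. Uniformly in $b$ and $R>0$,
$$\int\|\gamma_\alpha^bu\|^4\,ds\le C,\qquad\int\|\gamma_\alpha^b\chi^\perp(q/R)u\|^2\,ds\le\frac CR.\tag{7}$$

For free evolution, the first bound follows from $\|\gamma_\alpha^be^{-isK}\gamma_\alpha^{b*}\|=(4\pi|s|)^{-1/2}$ by the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality. The second is Plancherel's theorem in $s$, with $q^2$ as the frequency variable.

The interaction adds the sources $\gamma_\beta^{0*}c\,\gamma_\beta^0u$ to Duhamel's formula. By the dual of the first free bound, these produce $L^2$ data of norm at most
$$C\|c\,\gamma_\beta^0u\|_{L^{4/3}_s}\le C\|c\|_{L^2_s}\|\gamma_\beta^0u\|_{L^4_s}.$$
The Christ-Kiselev lemma [16] states that a bounded map from $L^{a}_s$ to $L^{a'}_s$ with $a<a'$ remains bounded, with comparable norm, when restricted to retarded times. It applies here with $a=4/3$ and $a'=4$ or $2$. We split the time axis into at most $C$ intervals on which $\|c\|_{L^2}$ is small. On each of them the source term can be absorbed, which proves the first bound in (7). The second then follows from the same Duhamel formula.

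Let $\mathcal L_\varepsilon$ be the layer in which some pair has $|r|\le\varepsilon$. Integrating (7) over $b$ gives, for any weight $w(s)$,
$$\int|w|\,\|1_{\mathcal L_\varepsilon}u\|^2\,ds\le C\varepsilon\|w\|_{L^2}.\tag{8}$$

### 2.4 What has to be controlled?

Since $\langle V\rangle_\psi\,dt=(1+s^2)^{-1/2}\langle V\rangle_u\,ds$, Eq. (7) shows that $E$ changes by at most $C$ in any time $\pi$. This alone would allow linear heating. In the mapped experiment,
$$\frac d{ds}\langle|p|^2+2cV\rangle=2c'\langle V\rangle,\tag{9}$$
and $c\langle V\rangle_u=g\cos^2t\,\langle V\rangle_\psi$ vanishes as $|s|\to\infty$. Integrating (9) from $0$ to $\infty$ and writing $Q(t)=\langle|x|^2\rangle_t$, we find
$$\left|2E(t)-Q(t)-Q(t+\pi/2)\right|\le C.\tag{10}$$
It thus suffices to control $Q$ at times separated by multiples of $\pi$.

## 3 Almost conserved quantities

We now show that $\Delta[F]$ is small for slowly varying $F$, apart from one explicit contribution from pairs of small relative momentum.

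### 3.1 Dressed momenta

We temporarily allow wave functions of any symmetry. Let $S_{jl}$ exchange two coordinates and let $\sigma_{jl}=\operatorname{sgn}(x_j-x_l)$. The operators of [10] are
$$\pi_j=p_j+cB_j,\qquad B_j=\frac i2\sum_{l\ne j}\sigma_{jl}S_{jl},$$
where $B_j$ is bounded and self-adjoint. With $U(s)$ the propagator of (5), they obey
$$U(s)^*\pi_j(s)U(s)=\pi_j(0)+\int_0^sc'\,U^*B_jU\,ds'.\tag{11}$$

To prove this, replace $\delta$ by a smooth even bump $w$ of unit weight, height $O(1/\varepsilon)$ and support $|r|\le\varepsilon$, and replace $\operatorname{sgn}r$ by $2\int_0^rw$. The regularized Hamiltonian commutes with all exchanges, and each pair has $qS_{jl}=-S_{jl}q$. Hence
$$i[K+cV_\varepsilon,p_j]=-ic\sum_l[q,w],\qquad i[K+cV_\varepsilon,B_j]=i\sum_l[q,wS_{jl}].$$
The only obstruction to (11) is therefore $ic\sum_l[q,w(S_{jl}-1)]$. Now $(S_{jl}-1)v$ is an integral of $\partial_rv$ between $r$ and $-r$. By Cauchy-Schwarz, the matrix element of each obstruction term between $v$ and $\tilde v$ is at most
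$$C\,\|1_{|r|\le\varepsilon}\,qv\|\,\|1_{|r|\le\varepsilon}\,q\tilde v\|.$$

This tends to zero along solutions, because the regularized solutions converge in $H^1$. Indeed, (9) bounds them in $H^1$ on bounded time intervals. Since $V_\varepsilon\to V$ in norm as maps $H^1\to H^{-1}$, they converge in $L^2$. Their restrictions to $r=0$ then converge by interpolation, and (9) gives convergence of their kinetic energies. Dominated convergence proves (11) on $H^1$, which is a core for both sides.

Let $A(c)$ be any product of factors $e^{i\eta_m\pi_{j_m}}$, and put $|\eta|=\sum_m|\eta_m|$. Equation (11) and Duhamel's formula for the exponentials give
$$\frac d{ds}\langle A\rangle=c'\langle\partial_cA\rangle,\qquad\|\partial_c^nA\|\le(C|\eta|)^n.\tag{12}$$
In particular, $\langle e^{i\xi\cdot p}\rangle$ varies by at most $C|\xi|$ during the whole mapped experiment.

### 3.2 Expansion in the coupling

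We return to bosons and consider permutation-symmetric functions
$$F(k)=\text{affine}+\lambda|k|^2+\int\left(e^{i\xi\cdot k}-1-i\xi\cdot k\right)d\mu(\xi),$$
for which
$$\|F\|_2=|\lambda|+\int|\xi|^2d|\mu|,\qquad\|F\|_3=\int|\xi|^3d|\mu|$$
are finite. Define $T_F=\sum_\alpha T_F^\alpha$, where $T^\alpha_F$ conserves $\kappa$ and has kernel $\tau_F/2\pi$ in the relative momentum:
$$\tau_F=\frac{F(q,\kappa)-F(q',\kappa)}{q^2-q'^2}=\frac18\int_{-1}^1\!\int_{-1}^1(\partial_q^2F)\Big(y\frac{q+q'}2+y'\frac{q-q'}2,\kappa\Big)dy\,dy'.\tag{13}$$
The second form holds because $F$ is even in $q$. We claim that
$$\Delta[F]=\int c'\langle T_F\rangle\,ds+O(\|F\|_3).\tag{14}$$

For $F=|k|^2$ we have $T_F=2V$, and (14) is (9). Symmetric affine functions are conserved. It remains to treat the symmetrization of $e^{i\xi\cdot k}$. By inclusion-exclusion over coinciding indices, this is a fixed linear combination of products of at most $N$ sums $\sum_je^{i\eta_mk_j}$, with $|\eta|\le C|\xi|$. We therefore consider
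$$A(c)=\prod_m\Phi_{\eta_m}(c),\qquad\Phi_\eta(c)=\sum_je^{i\eta\pi_j}.$$
Each $\Phi_\eta$ commutes with permutations. Expanding it and moving the exchanges to the right, we obtain on bosonic states
$$\partial_c\Phi_\eta(0)=-\frac\eta2\sum_{j\ne l}\int_0^1e^{i\theta\eta p_j}\sigma_{jl}e^{i(1-\theta)\eta p_l}d\theta,\tag{15}$$
$$\partial_c^2\Phi_\eta(0)=\frac{\eta^2}2\sum_{j\ne l,\;l\ne n}\int e^{i\theta_0\eta p_j}\sigma_{jl}e^{i\theta_1\eta p_l}\sigma_{ln}e^{i\theta_2\eta p_n}d\theta.\tag{16}$$
The last integral is over the simplex $\theta_0+\theta_1+\theta_2=1$.

**First order.** The kernel of $\sigma_{jl}$ is the principal value of $1/[i\pi(q-q')]$. The $\theta$ integrals of the terms $(j,l)$ and $(l,j)$ in (15) combine to
$$e^{i\eta(k_j+k_l)/2}\,\frac{2(\cos\eta q-\cos\eta q')}{i\eta(q+q')}.$$
Thus (15) equals $T_F$ for $F=\sum_je^{i\eta k_j}$. The product rule for the divided difference (13) then gives $\partial_cA(0)=T_{A(0)}$.

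**Second order.** Moving the signs in (15) and (16) to the left of the translations changes them only inside $\mathcal L_{|\eta|}$. After this move, (15) vanishes by antisymmetry in $j$ and $l$.

In (16), the terms with $n=j$ have $\sigma_{jl}\sigma_{lj}=-1$. For three distinct indices the $\theta$ integral is symmetric, and the sum of $\sigma_{jl}\sigma_{ln}$ over their six orderings is $-2$, wherever the atoms are. All dependence on position therefore drops out. This cancellation reflects the absence of three-body diffraction in the untrapped gas.

It follows that $\partial_c^2A(0)=\Theta(p)+Z$. Here $\Theta(p)$ is a superposition of translations by at most $|\eta|$, of total weight at most $C|\eta|^2$. The operator $Z$ is a similar superposition in which each translation is multiplied by a bounded function supported in $\mathcal L_{C|\eta|}$. By (8),
$$\int|cc'|\,|\langle Z\rangle|\,ds\le C|\eta|^3.$$
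By the remark after (12), $\langle\Theta(p)\rangle$ is constant up to $C|\eta|^3$. Since $\int cc'\,ds=0$, we also have $\int cc'\langle\Theta\rangle\,ds=O(|\eta|^3)$.

**Remainder.** By (12), $\partial_cA(c)$ differs from $\partial_cA(0)+c\,\partial_c^2A(0)$ by at most $Cc^2|\eta|^3$ in norm. We integrate (12) over $s$, using $c(\pm\infty)=0$, and then integrate over $\mu$. This proves (14).

### 3.3 Only slow pairs matter

Let $\chi_1$ be a second smooth even cutoff, equal to 1 for $|q|\le3/4$ and to 0 for $|q|\ge1$. Write
$$1=\chi^\perp(q)\chi^\perp(q')+z_{\rm mix}+z_{\rm slow},\qquad z_{\rm mix}=\chi(q)\chi_1^\perp(q')+\chi_1^\perp(q)\chi(q').$$
Then $z_{\rm slow}$ is smooth and vanishes unless $|q|,|q'|\le1$. Let $T_F^{\rm slow}$ be defined like $T_F$, with $\tau_F$ multiplied by $z_{\rm slow}(q/R,q'/R)$. Our central estimate is
$$\Delta[F]=\int c'\langle T_F^{\rm slow}\rangle\,ds+O\!\left(\|F\|_3+\frac{\|F\|_2}R\right).\tag{17}$$

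By (13), $T_F^\alpha$ is a superposition of operators $e^{ia\cdot p}\delta(r)e^{ia'\cdot p}$ of total weight at most $C\|F\|_2$. We must therefore show that, for each such operator, the first two parts of the decomposition contribute $O(1/R)$. For the first part this follows from the second bound in (7) and Cauchy-Schwarz.

The mixed part equals $i[K,Y]$, where $Y=e^{ia\cdot p}Y_0e^{ia'\cdot p}$ and $Y_0$ has kernel
$$\frac{z_{\rm mix}(q/R,q'/R)}{2\pi i\,(q^2-q'^2)}.$$
At $R=1$ this function is smooth, lives on two strips, and decays at least quadratically along them together with all its derivatives. Hence $Y$ and $Y^*$ preserve $H^1$. By scaling, the position kernel of $Y_0$ is continuous and bounded by $C(1+R|r-r'|)^{-2}$, whose integral is $C/R$. Thus $\|Y\|\le C/R$, and by (7) both $\gamma_\beta^0Yu$ and $\gamma_\beta^0Y^*u$ have $L^4_s$ norm at most $C/R$, for every pair $\beta$. Now
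$$\langle i[K,Y]\rangle=\frac d{ds}\langle Y\rangle-ic\sum_\beta\left(\langle\gamma_\beta^0u,\gamma_\beta^0Yu\rangle-\langle\gamma_\beta^0Y^*u,\gamma_\beta^0u\rangle\right).\tag{18}$$
Multiplying by $c'$ and integrating by parts bounds the mixed contribution by $C(\|c''\|_{L^1}+\|cc'\|_{L^2})/R$. This proves (17).

## 4 Heating rate in many-body theory

The slow term in (17) disappears if $F$ ignores the relative momentum of every slow pair. In this section we construct such an $F$ within a bounded distance of $|k|^2$, and deduce (3).

### 4.1 An observable that ignores slow pairs

We adapt Graf's construction [13]. For a cluster $I\subset\{1,\dots,N\}$ let $\bar k_I$ be the mean of its coordinates, and let $v(I)=\sum_{j\in I}(k_j-\bar k_I)^2$. With $\Lambda=12N$, define the bounded, even, symmetric function
$$D(k)=\max_{\mathcal P}\sum_{I\in\mathcal P}\left(\Lambda^{|I|}-v(I)\right),$$
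where $\mathcal P$ runs over all partitions into clusters. In a maximizing partition $v(I)\le\Lambda^{|I|}$, since otherwise it would pay to split $I$ into single atoms.

Suppose that $|k_j-k_l|\le1$, but that a maximizing partition puts $j$ and $l$ in different clusters $I$ and $I'$. Put $\Lambda_*=\Lambda^{\max(|I|,|I'|)}$. Then $|\bar k_I-\bar k_{I'}|\le3\sqrt{\Lambda_*}$, so merging the clusters raises the total $v$ by at most $9N\Lambda_*$. It raises the sum of the powers of $\Lambda$ by at least $(12N-2)\Lambda_*$, which contradicts maximality. Hence $j$ and $l$ share a cluster. Since
$$|k|^2+D(k)=\max_{\mathcal P}\sum_{I\in\mathcal P}\left(|I|\,\bar k_I^2+\Lambda^{|I|}\right),$$
this function is independent of $k_j-k_l$ throughout the slab $|k_j-k_l|\le1$.

We also need a Fourier representation. Define $D_J$ in the same way for each subset $J$ of the atoms, with $D_\emptyset=0$, and put
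$$d_J=\sum_{J'\subset J}(-1)^{|J\setminus J'|}D_{J'},\qquad\text{so that}\qquad D=\sum_Jd_J.$$
Clusters in maximizing partitions have diameter at most $2\Lambda^{N/2}$. If $J$ splits into two nonempty groups farther apart than this, every $D_{J'}$ is additive over the two groups, and $d_J=0$. Thus $d_J$ is a continuous, compactly supported function of the differences $k_j-k_l$ within $J$.

Let $\zeta$ be a radial mollifier supported in $|k|\le1/4$. Each $d_J*\zeta$ is smooth and compactly supported in those differences. Therefore $D*\zeta$ is the Fourier transform of a measure with all moments finite. The function
$$F_R(k)=|k|^2+16R^2(D*\zeta)(k/4R)$$
is even and symmetric, is independent of $q$ for $|q|\le R$ in every pair, and satisfies
$$\big|F_R-|k|^2\big|\le CR^2,\qquad\|F_R\|_2\le C,\qquad\|F_R\|_3\le C/R.\tag{19}$$

### 4.2 The bound on the work

For $F=F_R$ we have $T_F^{\rm slow}=0$, so (17) gives $|\Delta[F_R]|\le C/R$ for every state and every $t_0$. Adding (6) over $n$ consecutive half periods and using (19), we obtain
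$$|Q(t+n\pi)-Q(t)|\le C\left(R^2+\frac nR\right).$$
The choice $R=n^{1/3}$ makes this at most $Cn^{2/3}$. By (10) the same bound holds for $|E(n\pi)-E(0)|$. The remaining fraction of a half period contributes at most $C$, and (3) follows. By linearity it also holds for mixed states.

### 4.3 Can the exponent be lowered?

It cannot, because two atoms can be locked to a slowly chirped drive. The mechanism is the classical one of autoresonance [17].

**One pulse.** The relative motion of two bosons is an oscillator with potential $g\,\delta(y)/\sqrt2$. Its even eigenstates have energies $2m+\frac12$. Their values $\phi_m>0$ at the origin satisfy $\pi\phi_m^2=(m-\frac12)!/m!\sim m^{-1/2}$. We represent a state with amplitudes $a_m$ by the function $a(\theta)=\sum_{m\ge0}a_me^{im\theta}$, with $\hat m=-i\partial_\theta$. Let $\phi$ be the Fourier multiplier $\phi_m$, extended by zero to $m<0$.

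Choose a smooth $2\pi$-periodic $G\ge0$ that vanishes near $\theta=0$, and apply the pulse $g(t)=\sqrt2\,G(-2t)$ for $0\le t\le\pi$. Up to a phase, the wave function $z$ at the origin, viewed as a function of $\theta=-2t$, solves $z=\phi a-i\mathcal RGz$. Here $\mathcal R$ is retarded convolution in $t$ with
$$\sum_m\phi_m^2e^{-2imt}=\left[\pi(1-e^{-2it})\right]^{-1/2}.$$
After cutting off near the ends of the pulse, the kernel is singular only on the diagonal, where it is $(t-t')_+^{-1/2}$ times a smooth function. Thus $\mathcal R$ is pseudodifferential of order $-1/2$. The operator $1+iG\mathcal R$ is elliptic, and it is invertible because it is of Volterra type. Up to a phase, the pulse therefore acts as
$$U=1-i\pi\,\phi\,(1+iG\mathcal R)^{-1}G\,\phi=1-i\operatorname{Op}\!\left(G(\theta)m^{-1/2}\right)+(\text{order}-1)\tag{20}$$
at positive $m$.

Let $w(\theta,y)$ be smooth with compact support in $y>0$, and let $W$ be the Hermitian part of $\operatorname{Op}(w(\theta,m/M))$. Write $U^*WU-W=U^*[W,U]$. The commutator of $W$ with the remainder in (20) is $O(M^{-2})$. Its commutator with the main term is $O(M^{-3/2})$, and $U^*-1$ multiplies this by another $O(M^{-1/2})$. The symbol calculus [18] therefore gives
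$$U^*WU=W+M^{-3/2}\operatorname{Op}(\dot w)+O(M^{-2}),\tag{21}$$
where $\dot w$ is the derivative along the flow of the Hamiltonian $G(\theta)y^{-1/2}$.

**A chirped train.** Number the pulses $n=n_0,n_0+1,\dots$, starting at $t=0$, and wait a time $1/(4n)$ with $g=0$ after the $n$th. Waiting applies $e^{-i\hat m/2n}$. Define $W_n$ with $M=n^{2/3}$. Including the wait and the change of $M$, Eq. (21) becomes
$$\langle W_{n+1}\rangle_{n+1}-\langle W_n\rangle_n=n^{-1}\operatorname{Re}\langle\operatorname{Op}(\dot w)\rangle_n+O(n^{-4/3}),$$
where the flow is now
$$\dot\theta=\tfrac12-\tfrac12Gy^{-3/2},\qquad\dot y=-\tfrac23y-G'y^{-1/2}.$$

Choose $G$ with $G=1$, $G'=-2/3$ and $G''=1$ at some $\theta_*$. Then $(\theta_*,1)$ is a fixed point whose Jacobian has trace $-2/3$ and determinant $5/12$, so it is attracting. Take for $w$ a decreasing cutoff function of its quadratic Lyapunov function, such that $w=1$ near the fixed point, $w=0$ for $y\le1/2$, and $\dot w\ge0$.

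The sharp Gårding inequality [18] gives $\operatorname{Re}\langle\operatorname{Op}(\dot w)\rangle\ge-Cn^{-2/3}$. The total decrease of $\langle W_n\rangle$ is therefore at most $Cn_0^{-1/3}$. For large $n_0$, a wave packet started at the fixed point keeps $\langle W_n\rangle\ge1/2$ forever. It thus has a probability bounded away from zero of having $m\ge n^{2/3}/2$, and $E(t)\ge t^{2/3}/C$ follows.

**A periodic train.** Omit the waits, and for $n$ pulses put $M=(n/\delta)^{2/3}$ with $\delta$ small and fixed. Applying (21) to observables transported by the classical flow, we accumulate an error $O(nM^{-2})\to0$. A packet started at $(\theta_*,1)$ therefore follows that flow for a time $\delta$, with probability tending to one. Since initially $\dot y=2/3$, it ends beyond $y=1+\delta/3$. Its energy gain is at least a constant times $n^{2/3}$.

## 5 Heating rate in mean-field theory

The constant in (3) depends on $N$, so the mean-field bound needs its own proof. We first check that (17) survives, and then replace the function $F_R$ by a maximum principle.

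### 5.1 The dressed momentum

The mapping takes (2) into
$$i\partial_s\varphi=h\varphi,\qquad h=\tfrac12p^2+c|\varphi|^2.$$
We calculate with Schwartz data; the final bound extends to finite energy by continuous dependence on the data [19].

Strichartz's estimates bound the $L^4_sL^\infty_x$ and $L^8_sL^4_x$ norms of a solution of the forced free equation by its initial $L^2$ norm plus the $L^1_sL^2_x$ norm of the source [19]. Here the source has norm at most $\|c\|_{L^2}\|\varphi\|^2_{L^4L^\infty}$. Subdividing time as before gives
$$\int|c|\,\|\varphi\|_\infty^2\,ds\le C.\tag{22}$$
The products $\varphi^{\otimes2}$ and $\varphi^{\otimes3}$ thus solve free equations with sources bounded in $L^1_sL^2_x$, and so they obey (7) and (8). For $u=\varphi^{\otimes2}$ and $N=2$, Eqs. (9) and (10) hold too, with $E=2E_{\rm GP}$.

The counterpart of $\pi_j$ is the Lax operator of [12],
$$L=p+cB,\qquad B(x,y)=\tfrac i2\varphi(x)\operatorname{sgn}(x-y)\bar\varphi(y),\qquad\|B\|\le\tfrac12.$$
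Differentiating the kernel gives $\partial_sB+i[h,B]=\partial_x|\varphi|^2$, while $i[h,p]=-c\,\partial_x|\varphi|^2$. Hence
$$\partial_sL+i[h,L]=c'B.\tag{23}$$
Equation (12) therefore holds for $\langle\varphi,e^{i\eta L}\varphi\rangle$, with $\partial_c$ taken at fixed $\varphi$.

The first derivative of this quantity at $c=0$ is the expectation in $\varphi^{\otimes2}$ of the $(1,2)$ term of (15). Its second derivative is the expectation in $\varphi^{\otimes3}$ of the $(1,2,3)$ term of (16). These product states are symmetric, so we may average over orderings, and the cancellations of Section 3.2 apply unchanged. In (18) the contact terms are replaced by a commutator with the mean-field potential, which contributes at most $C/R$ by (22). Thus (17) holds for $u=\varphi^{\otimes2}$ and $F=f(k_1)+f(k_2)$.

### 5.2 Transport past a point

For $\ell\ge1$, let $f_\ell$ be $k_+=\max(k,0)$ convolved with a fixed even non-negative mollifier, scaled to have support $[-\ell,\ell]$. Take $f(k)=f_\ell(k-a)$, so that $\|F\|_2\le C/\ell$ and $\|F\|_3\le C/\ell^2$. Let $\mathfrak m$ be the mass within $4\ell$ of $a$ at the end of the half period. We claim that
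$$|\Delta[F]|\le C\left(\frac{\mathfrak m^2}\ell+\frac1{\ell^2}\right).\tag{24}$$

We use (17) with $R=\ell$. By (13), the slow kernel vanishes unless all four momenta lie within $3\ell$ of $a$. In that term we may therefore replace $\varphi$ by $v=\chi_a(p)\varphi$, where $\chi_a$ is a cutoff at scale $\ell$, equal to 1 within $3\ell$ of $a$ and to 0 beyond $4\ell$. The slow kernel is a Fourier transform of total weight at most $C/\ell$, and so
$$|\langle T_F^{\rm slow}\rangle|\le\frac C\ell\sup_b\|\gamma^b(v\otimes v)\|^2\le\frac C\ell\|v\|_4^4.$$

Put $\tilde v=\chi_a(L)\varphi$. Fourier expansion of $\chi_a$ gives $\|v-\tilde v\|_2\le C/\ell$. Together with (23), it also gives $\|(i\partial_s-h)\tilde v\|_2\le C|c'|/\ell$. Integrating back from $s=\infty$, we find $\|\tilde v\|_2\le\mathfrak m^{1/2}+C/\ell$ at all times. By (22) and Strichartz's estimates, $\|\tilde v\|_{L^8L^4}\le C(\mathfrak m^{1/2}+1/\ell)$.

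Since $v$ has bandwidth $8\ell$, Bernstein's inequality gives $\|v\|_4\le C\|\tilde v\|_4+C\ell^{-3/4}$. Therefore $\int|c'|\,\|v\|_4^4\,ds\le C(\mathfrak m^2+\ell^{-3})$, which proves (24).

### 5.3 A maximum principle

The quadratic dependence on $\mathfrak m$ in (24) allows a comparison argument like those used for the porous medium equation [20]. Fix a starting time $t_1$ and define
$$\rho_n(x)=|\psi((-1)^nx,t_1+n\pi)|^2,\qquad J_n(a)=\int f_\ell(x-a)\rho_n(x)\,dx.$$
By (6), Eq. (24) or its mirror image bounds $|J_{n+1}(a)-J_n(a)|$. For $R\ge8$ choose $\ell=R^{2/3}\le R/2$, and put
$$M_n=\max_a\left[J_n(a)-\frac{(a-2R)^2}R\right].$$

At a maximizer $a$ for $M_{n+1}$,
$$J_{n+1}(a+6\ell)+J_{n+1}(a-6\ell)-2J_{n+1}(a)\le\frac{72\,\ell^2}R.$$
The left side is the integral of $\rho_{n+1}$ against a smoothed tent function, and it is at least $\ell\,\mathfrak m$. Hence $\mathfrak m\le72\,\ell/R$ at this point, and (24) gives
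$$M_{n+1}-M_n\le C\left(\frac\ell{R^2}+\frac1{\ell^2}\right)\le CR^{-4/3}.$$

The function $J_0$ is non-increasing with slope at least $-1$, and $(a-2R)^2/R\ge R-a$ for $a\le R$. Thus $M_0\le J_0(R)$, while $M_n\ge J_n(2R)$. Using $k_+\le f_\ell(k)\le(k+\ell)_+$, we obtain
$$\int(x-2R)_+\rho_n\,dx\le\int(x-R/2)_+\rho_0\,dx+CnR^{-4/3}.$$
We integrate over $R\ge R_0$ and add the reflected inequality:
$$\int x^2\rho_n\,dx\le C\left(\int x^2\rho_0\,dx+R_0^2+nR_0^{-1/3}\right).$$
Choosing $R_0=8n^{3/7}$ makes the last two terms $O(n^{6/7})$. Taking $t_1=0$ and $t_1=\pi/2$, and using Section 2.4, proves (4).

## 6 Conclusion and outlook

The heating rate of a harmonically trapped one-dimensional Bose gas vanishes for every smooth periodic modulation of its contact interaction. This extends the zero found in [5] from one frequency and one family of waveforms to all of them. The special drive of [5] retains a stronger property, namely bounded energy, which Section 4.3 shows cannot hold for all smooth drives.

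Our growth exponents also hold for the modulated and intermittently repulsive traps considered in [5]. Those experiments are images of (1) or (2) under a mapping with a smooth, positive, periodic scale factor, which changes $\langle|p|^2+|x|^2\rangle$ by at most a constant factor. Explosive heating is therefore excluded for them in the full quantum theory as well.

The bounds concern long times at fixed atom number or fixed mean-field coupling. They give no practical estimate of when linear growth ends, and they do not address the thermodynamic limit. The resonances seen in [5] may well describe experimentally relevant times, but they cannot be features of the asymptotic rate. We do not know whether $6/7$ is optimal in mean-field theory, or whether a fixed initial state can sustain $t^{2/3}$ growth under strictly periodic driving. A many-body bound on the work per atom that is uniform in $N$ in the mean-field scaling would be a natural next step.

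## References

[1] M. Bukov, L. D'Alessio and A. Polkovnikov, Adv. Phys. **64**, 139 (2015).

[2] D. A. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015); T. Mori, T. Kuwahara and K. Saito, Phys. Rev. Lett. **116**, 120401 (2016).

[3] S. Scopa, J. Unterberger and D. Karevski, J. Phys. A **51**, 185001 (2018).

[4] D. Das, S. R. Das, A. Kundu and K. Sengupta, *Non-relativistic Floquet conformal field theory*, arXiv:2607.27668.

[5] E. Wamba, A. Pelster and J. R. Anglin, *Mapping as a probe for heating suppression in periodically driven quantum many-body systems*, arXiv:2108.07171.

[6] E. Wamba, A. Pelster and J. R. Anglin, Phys. Rev. A **94**, 043628 (2016).

[7] I. Brouzos and P. Schmelcher, *Controlled excitation and resonant acceleration of ultracold few-boson systems by driven interactions in a harmonic trap*, arXiv:1112.4678.

[8] D. Bambusi, B. Grébert, A. Maspero and D. Robert, *Growth of Sobolev norms for abstract linear Schrödinger equations*, arXiv:1706.09708.

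[9] A. Maspero and D. Robert, J. Funct. Anal. **273**, 721 (2017).

[10] A. P. Polychronakos, Phys. Rev. Lett. **69**, 703 (1992).

[11] V. Gritsev, T. Rostunov and E. Demler, arXiv:0904.3221.

[12] B. Konopelchenko, J. Sidorenko and W. Strampp, Phys. Lett. A **157**, 17 (1991).

[13] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

[14] R. Killip, M. Vişan and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

[15] J. Kisyński, Studia Math. **23**, 285 (1964).

[16] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

[17] J. Fajans and L. Friedland, Am. J. Phys. **69**, 1096 (2001).

[18] M. Zworski, *Semiclassical Analysis*, American Mathematical Society (2012).

[19] T. Cazenave, *Semilinear Schrödinger Equations*, American Mathematical Society (2003).

[20] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press (2007).
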